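# Visibility Queries in Simple Polygons: The Optimal Pointer-Machine Trade-off, and Near-Linear Space on the Word RAM

Claude

*Autonomous unpublished manuscript*

## Abstract

How much space is needed to report the visibility polygon of a query point in a simple $n$-gon in $O(Q+k)$ time, where $k$ is the output size? On a pointer machine we show that the answer is $\Theta(n^2/Q^2)$ for all $\log n\le Q\le\sqrt{n/\log\log n}$. In particular, $\Theta(n^2/\log^2 n)$ space is necessary and sufficient for query time $O(\log n+k)$. The word RAM can break this barrier: for polynomially bounded integer coordinates, $O(n^{1+\varepsilon})$ space suffices for query time $O(k)$.

## 1. Introduction

Let $P$ be a simple polygon with $n$ vertices. A *visibility query* gives a point $q\in P$ and asks for the boundary, in order, of the region $\mathrm{Vis}(q)$ visible from $q$. Let $k$ be the number of vertices of $\mathrm{Vis}(q)$. It is at most twice the number of vertices of $P$ that $q$ sees.

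**Previous results.** The main known bounds are as follows.

| Space | Query time | Source |
|---|---|---|
| $O(n)$ | $O(k\log n)$ | ray shooting; see [2] |
| $O(n^3)$ | $O(\log n+k)$ | Bose–Lubiw–Munro [4]; Guibas–Motwani–Raghavan [16] |
| $O(n^2)$ | $O(\log^2n+k)$ | Aronov–Guibas–Teichmann–Zhang [2] |
| $O(n^{2+\varepsilon})$ | $O(\log n+k)$ | Bhore et al. [3] |
| $O(n^2)$ | $O(\log n\log\log n+k)$ | [3] |
| $O(nr+n\log(n/r))$, $1\le r\le n^{1-\varepsilon}$ | $O((n/r)^{1/2+\varepsilon}+k)$ | [3] |

To our knowledge, no superlinear space lower bound was known. Nor was any subquadratic structure with query time $O(\operatorname{polylog}n+k)$ known, even for integer coordinates.

**Models.** As usual, we assume that no three points among the vertices and $q$ are collinear. Ties with auxiliary lines are broken by symbolic perturbation of the query.

A *pointer-machine structure* [8] is a rooted directed graph of out-degree at most two, in which each node is labelled with at most one vertex of $P$. Its size is its number of nodes. A query starts at the root, follows pointers out of visited nodes, and must visit a node labelled with each visible vertex. Our lower bound charges only for visited nodes. Our upper bounds store $O(1)$ numbers per node and charge for all operations. They use temporary marks, which are erased after each query.

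The *word RAM* has the usual operations, including multiplication and integer division. All query bounds are worst-case.

**New results.**

**Theorem 1.** *Let $2\le Q\le\sqrt n$ and $c\ge1$. There is a simple polygon with at most $n$ vertices for which every pointer-machine structure that visits at most $c(Q+k)$ nodes per query has size at least $2^{-O(c)}n^2/Q^2$.*

**Theorem 2.** *For $\log n\le Q\le\sqrt n$, every simple $n$-gon has a pointer-machine structure of size $O(n^2/Q^2+n\log\log n)$ with query time $O(Q+k)$. For fixed $\varepsilon>0$, it also has one of size $O(n)$ with query time $O(n^{1/2+\varepsilon}+k)$.*

These bounds match up to constant factors for $\log n\le Q\le\sqrt{n/\log\log n}$. Theorem 2 improves every row of the table except the first, and Theorem 1 shows that the factor $\log n$ in the first row is necessary. Indeed, taking $Q=n^{\delta/4}$, size $O(n^{2-\delta})$ and query time $n^{o(1)}+ck$ force $c=\Omega(\log n)$.

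**Theorem 3.** *Fix $\varepsilon>0$. Suppose that vertices and query points have integer coordinates in $[0,U)$, and that words have $\Omega(\log U)$ bits. On the word RAM, visibility queries can be answered in $O(k)$ time*

*(a) in a simple polygon, with $O(nU^\varepsilon)$ space and preprocessing time;*

*(b) in a polygon with holes, with $O(MU^\varepsilon)$ space, where $M=O(n^2)$ is the size of its visibility graph.*

For $U=n^{O(1)}$, after rescaling $\varepsilon$, the space bounds are $O(n^{1+\varepsilon})$ and $O(n^{2+\varepsilon})$. With holes, the comparable earlier bounds are $O(k\log n)$ time with $O(M)$ space [19], and $O(\log n+k)$ time from the visibility decomposition of size $O(n^4)$.

**Scope.** A gap of at most a factor $\log\log n$ remains when $Q$ is within a factor $\sqrt{\log\log n}$ of $\sqrt n$. The structures of Theorem 2 can be built in expected polynomial time, which we have not optimized. We do not settle whether a RAM can beat Theorem 1 polynomially for arbitrary real coordinates.

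## 2. The lower bound

We use the counting method of Chazelle [8], in a volume form like that of Afshani [1]. Chazelle and Liu [13] proved a related bound for lines crossing a convex subdivision.

**The polygon.** Assume $n$ is large. Let $t=\lceil Q\rceil$, and let $m=\Theta(n/t)$ be the largest integer with $t(2m+3)+4\le n$. Put $\eta=1/(4(t+1))$ and $\xi_i=i/(t+1)$ for $1\le i\le t$.

Start with the rectangle $[-1,2]\times[-3,0]$ and attach $t$ disjoint *chambers* to its top. Chamber $i$ is the trapezoid with bottom side $[\xi_i-\eta/m,\xi_i+\eta/m]\times\{0\}$ and top side $[\xi_i-\eta,\xi_i+\eta]\times\{\eta\}$. Subdivide its top side by the *marked vertices*
$$v_{i,\theta}=(\xi_i+\eta\theta,\ \eta),\qquad \theta\in\{-1,-1+1/m,\dots,1\}.$$

Queries come from the unit square $Z=\{(x,-y):0\le x\le1,\ 1\le y\le2\}$. The segment from $(x,-y)$ to $v_{i,\theta}$ crosses the horizontal axis at abscissa $\xi_i+\eta(x-\xi_i+y\theta)/(y+\eta)$. So $v_{i,\theta}$ is visible exactly when
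$$|x-\xi_i+y\theta|\le (y+\eta)/m .$$
The right side is less than $3/m$. Since $|\xi_i-x|/y<1$, some $\theta$ makes the left side at most $y/(2m)$. Both estimates have slack, so after a sufficiently small perturbation into general position:

* every $q\in Z$ sees a marked vertex in every chamber;
* $q$ sees $v_{i,\theta}$ only if $|x-\xi_i+y\theta|\le4/m$.

The second property gives $k=O(t)$ for all $q\in Z$.

**Lemma 4.** *Two marked vertices in different chambers are both visible from a subset of $Z$ of area at most $256(t+1)/m^2$.*

*Proof.* Each vertex confines $q$ to a strip of horizontal width $8/m$. If $m<16(t+1)$, one strip already gives the bound.

Otherwise, suppose some $q\in Z$ sees $v_{i,\theta}$ and $v_{i',\theta'}$. Then
$$|y(\theta-\theta')|\ge|\xi_i-\xi_{i'}|-8/m\ge 1/(2(t+1)),$$
so $|\theta-\theta'|\ge1/(4(t+1))$. The two strips meet in a parallelogram of area $(8/m)^2/|\theta-\theta'|$. ∎

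**Proof of Theorem 1.** Let the structure have size $S$. The nodes visited by a query $q\in Z$ are spanned by a tree with $T=O(ct)$ nodes, directed away from the root. Choose $t$ of its nodes, labelled with visible marked vertices from distinct chambers, and list them in depth-first order. The tree distances between consecutive nodes sum to at most $2T$. So at least $(t-1)/2$ consecutive pairs are within distance $D=4T/(t-1)=O(c)$.

Call two polygon vertices *close* if some node of the structure reaches nodes with both labels by directed paths of length at most $D$. There are at most $S\cdot4^{D+1}$ close pairs. Taking lowest common ancestors, we see that almost every $q\in Z$ sees at least $(t-1)/2$ close pairs of marked vertices from different chambers. Integrating over $Z$ and using Lemma 4 gives
$$\frac{t-1}{2}\le S\cdot4^{D+1}\cdot\frac{256(t+1)}{m^2}.$$
Hence $S\ge2^{-O(c)}m^2=2^{-O(c)}n^2/Q^2$. ∎

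## 3. Reduction to crossing queries

As in [2, 3], we reduce a query to subproblems about visibility through a diagonal.

### 3.1 Pieces and instances

Triangulate $P$. A *piece* is a subpolygon formed by a subtree of the dual tree. Its *doors* are the diagonals on its boundary, and its *size* is its number of triangles.

**Lemma 5.** *Let $1=a_0<a_1<\dots<a_h=n$. There are nested partitions of $P$ into pieces, at levels $0,\dots,h$, in which every level-$j$ piece has at most three doors and size at most $n/a_j$. Level $0$ is $\{P\}$. There are $O(a_j)$ level-$j$ pieces in all, and $O(a_j/a_{j-1})$ inside each level-$(j-1)$ piece.*

*Proof.* Split a piece with at most three doors into a centroid triangle and at most three remaining components. At most one component has four doors. In that component, the subtree joining the four doors has two branching triangles. Cutting a diagonal between them leaves two pieces with three doors each. We obtain at most five pieces, each of at most half the original size. Recurse down to triangles.

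Let level $j$ consist of the maximal pieces of size at most $\mu=n/a_j$. For each $i\ge 0$, the pieces with sizes in $(2^i\mu,2^{i+1}\mu]$ are disjoint. So a piece $X$ contains at most $2|X|/\mu$ pieces larger than $\mu$, and each has at most five children. ∎

An *instance* $(d,Y)$ is a piece $Y$ with a distinguished door $d$. For a triangle $\tau$, let $P=X_0\supseteq\dots\supseteq X_h=\tau$ be the pieces containing it. We use two systems of instances, with levels $j=1,\dots,h$.

**System A.** Take a level-$j$ piece $X$, the level-$(j-1)$ piece $X'$ containing it, and a door $d$ of $X$ that is not a door of $X'$. Let $Y$ be the part of $X'$ beyond $d$. This gives $O(a_j)$ instances of size at most $n/a_{j-1}$. The triangle $\tau$ uses the at most three instances with $X=X_j$.

**System B.** Take every level-$j$ piece with each of its doors. This gives $O(a_j)$ instances of size at most $n/a_j$. The triangle $\tau$ uses the $O(a_j/a_{j-1})$ level-$j$ pieces in $X_{j-1}$ other than $X_j$, each with its door facing $\tau$.

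In both systems, the pieces $Y$ used by $\tau$ partition $P\setminus\tau$, and each has at most four doors.

### 3.2 The dual subdivision

We recall a construction of Chazelle and Guibas [11]. For an instance $(d,Y)$, choose affine coordinates in which $d=\{0\}\times[0,1]$ and $Y$ lies locally to the right of $d$. A point $(\alpha,\beta)$ of the strip $0<\beta<1$ represents the rightward ray of slope $\alpha$ from $(0,\beta)$. A point $p=(x,y)$ has the dual line $p^*:\beta=y-\alpha x$.

Follow all rays through the triangulation of $Y$. Inductively, the rays entering a triangle form a convex set. The dual line of the triangle's third vertex divides this set according to the side through which the rays exit. The result is a subdivision of the strip, of complexity $O(|Y|)$, into convex *faces*. Each face consists of the rays that leave $Y$ through one particular edge.

Every cut is made by a vertex with $x>0$, so it is a bounded segment of negative slope. Every vertex of the subdivision represents a line through two vertices of $P$, and has bounded degree by general position.

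Let $G$ be the plane graph of the bounded edges of the subdivision, including those on the sides of the strip. The four unbounded edges are always tested directly.

Suppose $q$ looks into $Y$ through an open interval of $d$. Its sight lines through this interval form an open segment $s\subset q^*$. By general position, $q^*$ avoids the vertices of $G$. Orient $q^*$ upward. Let $g_1,\dots,g_\kappa$ be the edges crossing $s$, in order. Let $g_0$ and $g_{\kappa+1}$ be the nearest edges crossing $q^*$ before and after $s$. We call $g_0,\dots,g_{\kappa+1}$ the *crossing sequence*. The faces between these edges are, in order, the edges of $Y$ that $q$ sees.

**Linking.** It suffices to find $g_0$, $g_{\kappa+1}$ and the unordered set $\{g_1,\dots,g_\kappa\}$. Write each edge other than $g_0$ into the face that precedes it along $q^*$. Then start at $g_0$, and repeatedly enter the next face and read the edge written there. A line leaves a convex face only once, so this recovers the order in $O(\kappa+1)$ time.

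### 3.3 The query algorithm

Locate the triangle $\tau$ containing $q$. Planar point location takes linear space and logarithmic time on a pointer machine [17]. List the instances used by $\tau$, and temporarily record each at its diagonal $d$.

The point $q$ sees all three sides of $\tau$. Whenever a visible interval lies on a diagonal, compute the crossing sequence of the instance recorded there, and replace the interval by the resulting list of intervals.

Each instance is processed at most once. Each face met gives either an edge of $\mathrm{Vis}(q)$ or a door. Hence the values $\kappa$ sum to $O(k+\text{number of instances used by }\tau)$.

## 4. A structure for crossing queries

**Lemma 6.** *Let $G$ be a plane straight-line graph of bounded degree with $N$ edges, and let $Q>0$. There is a pointer-machine structure of size $O(N+N^2/Q^2)$ for the following query. Given an open segment $s$ whose line $\ell$ is nonvertical and avoids the vertices, it returns the $\kappa$ edges crossing $s$ and the nearest edge, if any, crossing $\ell$ on each side of $s$. The query time is $O(Q+\log(N+2)+\kappa)$.*

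Chan and Zheng [7] obtain linear space and $O(\sqrt N+\kappa)$ reporting time using bit packing, which is unavailable here. We combine their principle of using cheaper secondary structures with the segment storage scheme of Overmars, Schipper and Sharir [18]. We need three tools.

* **Halfplane reporting [12].** A linear-size structure on $m$ points finds one point in a query halfplane in $O(\log m)$ time, and all of them in $O(\log m+\text{output})$ time.
* **Optimal partition trees [5].** A set of $N$ points has a tree of constant degree with $O(N)$ nodes, each holding a subset enclosed in a triangle. The children of a node partition its subset, and their triangles have disjoint interiors. Leaves hold $O(1)$ points. For a constant $\gamma>1$, nodes at depth $i$ hold $O(N/\gamma^i)$ points, and any line crosses $O(\gamma^{i/2}+\log^{O(1)}N)$ triangles at that depth. For degenerate point sets, perturb and pass to the limit; we need only that sibling triangles are weakly separated by lines.
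* **Hierarchical cuttings [9].** For $N$ lines and $1\le r\le N$, there are nested partitions of the plane into possibly unbounded triangles, with $O(1)$ children per cell. For a constant $\gamma>1$, level $i\le\lceil\log_\gamma r\rceil$ has $O(\gamma^{2i})$ cells, each crossed by at most $N/\gamma^i$ lines.

*Proof.* **Step 1: segments standing on a line.** Suppose $m$ noncrossing segments lie on one side of a line $\lambda$, each with a *foot* on $\lambda$ and a *tip* off it. We obtain linear size and query time $O(m^{0.4}+\kappa)$.

Sort the segments by their feet, breaking ties by angle. Build a tree of depth three and degree $\lceil m^{1/3}\rceil$ on this order. Store the tips at each node in a halfplane reporting structure.

The line $\ell$ divides the feet into a prefix and a suffix, which we treat separately. Within either part, a segment crosses $\ell$ exactly when its tip lies in a fixed halfplane. Since the segments do not cross, their crossings with $\ell$ occur in the order of their feet.

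Write the part as a list of $O(m^{1/3})$ nodes. Find one crossing segment, a *witness*, in each node, and discard nodes that have none. For each endpoint of $s$, retain the nodes with the nearest witness on either side of that endpoint. This retains at most four nodes.

Consider any other node. If its witness crosses $s$, then the node lies between two retained witnesses that cross $s$. All its crossings therefore lie on $s$, and we report them. Otherwise a retained witness separates all its crossings from $s$, and we discard the node.

Replace the retained nodes by their children and repeat. After at most three rounds only single segments remain, and we test them directly. The time is $O(m^{1/3}\log(m+2)+\kappa)$.

**Step 2: linear size and time $O(\sqrt N+\kappa)$.** Build a partition tree on the vertices of $G$. Store each edge at the lowest node holding both its endpoints. A node at depth $i$ stores $O(N/\gamma^i)$ edges.

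At an internal node, group these edges by the pair of children holding their endpoints. Cut each group along a line weakly separating the two child triangles, and apply Step 1 on each side. Edges lying in the separating line go in a search tree, since $\ell$ crosses at most one of them. The total size is $O(N)$.

If $\ell$ crosses an edge, then it crosses the triangles of the node storing that edge and of all its ancestors. So we visit the crossed nodes from the root down and combine their answers. Apart from the output, this costs
$$\sum_i O\big((\gamma^{i/2}+\log^{O(1)}N)(N/\gamma^i)^{0.4}\big)=O(\sqrt N).$$

**Step 3: the trade-off.** We may assume $1\le Q\le\sqrt N$. Build a hierarchical cutting of the lines dual to the vertices, with $r=N/Q^2$.

An edge *conflicts* with a cell $\sigma$ if the dual of one of its endpoints crosses $\sigma$. A nonconflicting edge is crossed by all or by none of the lines dual to interior points of $\sigma$. In the first case it is *full* for $\sigma$. By continuity, the full edges occur in the same order along all these lines.

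Let $C(\sigma)$ be the ordered list of edges that are full for $\sigma$ and conflict with its parent. Store the $O(Q^2)$ edges conflicting with each leaf using Step 2. The lists and the leaf structures have total size $O(Nr)$.

A query descends to the leaf containing the dual of $\ell$. Every edge crossing $\ell$ either conflicts with that leaf or belongs to exactly one list on the path. The leaf structure takes $O(Q+\kappa)$ time.

For the lists we use fractional cascading [10]. Let $\Delta$ bound the number of children of a cell. Augment each list with every $2\Delta$-th element of its parent's augmented list. The added edges are full for the child, so the order is well defined, and the total size at most doubles. Locate the endpoints of $s$ in the leaf's list by binary search, and then in each ancestor's list in constant time. Scanning between these positions gives the remaining answers in $O(\log N+\kappa)$ time. ∎

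## 5. Theorem 2 for $Q\ge\log^2n$

Use doubly exponential levels, as in [3]: let $a_1=2$ and $a_{j+1}=\min(n,a_j^{5/4})$. Then $h=O(\log\log n)$, and
$$\sum_j\frac{a_j}{a_{j-1}}=O(n^{1/5}),\qquad \sum_j\frac{j^4a_j}{a_{j-1}^2}=O(1),\qquad \sum_j\log a_j=O(\log n).\tag{1}$$
We apply Lemma 6 to each level-$j$ instance with a parameter $Q_j$.

If $Q\le n^{1/3}$, use System A with $Q_j=Q/j^2$. The size is
$$\sum_jO\left(a_j\Big(\frac n{a_{j-1}}+\frac{n^2j^4}{a_{j-1}^2Q^2}\Big)\right)=O(n^{6/5}+n^2/Q^2)=O(n^2/Q^2).\tag{2}$$
The query time is $O(Q+\log n\log\log n+k)$, which suffices when $Q\ge\log^2n$.

If $Q>n^{1/3}$, use System B with $Q_j=Qa_{j-1}/(a_jj^2)$. By (1), the size is
$$\sum_jO\Big(n+\frac{n^2j^4a_j}{Q^2a_{j-1}^2}\Big)=O(n\log\log n+n^2/Q^2).$$
The query time is $O\big(k+\sum_j(a_j/a_{j-1})(Q_j+\log n)\big)=O(Q+k)$.

For the linear-size claim, use System B with $h=\lceil1/\varepsilon\rceil$, $a_j=n^{j/h}$ and $Q_j=\sqrt n$. The size is $O(n)$, and a query uses $O(n^\varepsilon)$ instances.

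## 6. Theorem 2 for $\log n\le Q<\log^2n$

Keep the System A structure of Section 5. Its only defect is that each of $O(\log\log n)$ instances pays $O(\log n)$ for searching.

Two searches must be shared between instances: the search for the line $q^*$, and the search for the position of $s$ along it. The second is harder, because $s$ depends on obstacles outside the instance. We show that, with one exception per query, $s$ meets one of a few faces that can be predicted from $q^*$ alone.

### 6.1 Anchors

Fix a vertex $z$ incident with no diagonal of the triangulation. Write $\pi(\cdot,\cdot)$ for shortest paths in $P$.

Consider an instance $(d,Y)$. The shortest paths from $z$ to the endpoints of $d$ diverge at an *apex*, and bound a *funnel* with base $d$. If $z$ lies on the same side of $d$ in $P$ as $Y$, or if the apex is an endpoint of $d$, set $\Gamma=\emptyset$.

Otherwise we use the standard structure of funnels [15]. The funnel has two convex side chains and lies in the triangle spanned by its apex and $d$. For $x$ in the interior of $d$, the last segment of $\pi(z,x)$ comes from the apex or is tangent to one of the chains. Its line varies continuously with $x$. Let $\Gamma$ be the curve that these lines trace in the dual strip.

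The curve $\Gamma$ is polygonal with $O(n)$ edges. They have positive slopes, because they lie on duals of vertices to the left of $d$. So $\Gamma$ meets each cut of the subdivision at most once. Divide $\Gamma$ at its vertices and at these crossings. This gives $O(n)$ segments, called *anchors*, each lying in one face. A generic point $q$ lies on at most two tangents to each chain, so $q^*$ meets only $O(1)$ anchors.

**Lemma 7.** *For every query $q$, all processed instances except at most one satisfy one of the following:*

*(a) $s$ has an endpoint on a side of the strip;*

*(b) $s$ meets a face containing an anchor that $q^*$ meets;*

*(c) $s$ meets the face of a door of $Y$.*

*Proof.* Let $qu$ be the first segment of $\pi(q,z)$. Rotate it slightly about $q$, to the side on which it passes $u$ freely, or to either side if $u=z$. Extend it to a sight line $\rho$ ending on $\partial P$. The exceptional instance is the one in which $\rho$ ends. In any other instance, if $\rho$ crosses $d$, then it leaves $Y$ through a door, and (c) holds.

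So suppose that (a) fails and that $\rho$ does not cross $d$. We prove (b).

Let $x_1$ and $x_2$ be the lower and upper ends of the visible interval of $d$. Both are interior to $d$. Hence each segment $qx_i$ touches a vertex $u_i$, whose incident edges lie outside the triangle $qx_1x_2$. Let $P'$ be the part of $P$ on $q$'s side of $d$. The chord $u_ix_i$ cuts off from $P'$ a closed pocket $W_i$, which contains the part of $d$ beyond $x_i$.

A shortest path from $q$ to a point of $W_i$ meets this chord, so it begins with $qu_i$. If $\pi(q,z)$ met $W_i$, then $\rho$ would therefore cross $d$. The same would hold if $\pi(q,z)$ met $d$ between $x_1$ and $x_2$. It follows that $z\in P'\setminus(W_1\cup W_2)$.

A shortest path between two points on one side of a chord stays on that side. So $\pi(z,x_1)$ and $\pi(z,x_2)$ stay in the closure of $P'\setminus(W_1\cup W_2)$. In particular they avoid the endpoints of $d$, and $\Gamma\ne\emptyset$.

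The path to $x_1$ arrives from on or above the line $qx_1$, so its last slope is at most that of $qx_1$. Likewise, the last slope of the path to $x_2$ is at least that of $qx_2$. By continuity, for some $x\in[x_1,x_2]$ the last segment of $\pi(z,x)$ lies on the line $qx$.

Thus the closure of $s$ meets $\Gamma$. The common point represents a line through $q$ and a vertex to the left of $d$. By general position that line contains no other vertex, so the point is interior to a face. This gives (b). ∎

### 6.2 Local structures

Call an instance *early* if its level satisfies $a_j\le n^{1/10}$. Only $O(1)$ levels fail this condition, so we can afford Lemma 6 at those levels. For an early instance at level $j$, put
$$b=a_j^2\log^6n,\qquad K=\lceil\log n\rceil .$$

We use the following consequence of the tail and moment bounds of Clarkson and Shor [14]. A set $H$ of $O(n)$ lines has a subset $R$ of size $\lceil|H|/b\rceil$ whose trapezoidal decomposition satisfies
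$$\max_\sigma N_\sigma=O(b\log n),\qquad\sum_\sigma N_\sigma^2=O(|H|^2),\tag{3}$$
where $N_\sigma$ counts the lines of $H$ crossing the cell $\sigma$. By the zone theorem, any line meets $O(|R|+1)$ cells. We draw the walls of all these decompositions in one common generic direction in the plane of $P$.

Build two such decompositions for the instance:

* $\Xi$, for the lines represented by the vertices of $G$;
* $\Xi'$, for the lines represented by the endpoints of the anchors.

Each of the $O(n/b)$ sample lines meets $O(n/b)$ cells, and walls do not cross walls. So there are $O((n/b)^2)$ intersecting pairs $(\sigma,\sigma')\in\Xi\times\Xi'$.

**Conflicting edges.** Define conflicting and full edges for $\sigma\in\Xi$ as in Step 3 of Lemma 6. Store the $O(N_\sigma)$ conflicting edges using Lemma 6 with parameter $Q_j$.

**Landmarks.** A face is a *landmark* of $\sigma'\in\Xi'$ if it is the face of a door, or if it contains an anchor met by $q^*$ for some $q$ interior to $\sigma'$. Such an anchor either has an endpoint whose line crosses $\sigma'$, or is one of the $O(1)$ anchors met for all such $q$. So $\sigma'$ has $O(b\log n)$ landmarks.

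**Full edges.** The full edges of $\sigma$ have a fixed order. For $q$ to the left of $d$, the rays from $q$ do not cross inside $Y$, so $q^*$ visits faces in the order of their edges along $\partial Y$. Each face $F$ therefore has a fixed position in the list of full edges, valid for all such $q\in\sigma$ whose dual meets $F$.

For each intersecting pair $(\sigma,\sigma')$, store an ordered list $L(\sigma,\sigma')$ with a search tree. It contains the first $K$ and last $K$ full edges of $\sigma$, and the $K$ full edges on either side of each landmark of $\sigma'$. Its size is $O(b\log^2n)$.

**Space.** By (3), the additional structures for an instance with $N$ edges have size
$$O\big(N^2/Q_j^2+(n/b)^2\,b\log^2n\big).$$
The first terms sum to $O(n^2/Q^2)$, as in (2). The second terms sum to
$$\sum_jO\Big(a_j\cdot\frac{n^2}{a_j^2\log^4n}\Big)=O(n^2/\log^4n)=O(n^2/Q^2).$$

### 6.3 One point location for all instances

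Overlay the triangulation of $P$ with the decompositions $\Xi,\Xi'$ of all early instances. The total number of sample lines is
$$\sum_jO\Big(a_j\cdot\frac n{a_j^2\log^6n}\Big)=O(n/\log^6n).$$
By the zone theorem, each sample line and each triangulation edge meets $O(n/\log^6n)$ cells over all the decompositions. The walls are parallel, so the overlay has complexity $O(n^2/\log^6n)$.

An overlay face inside $P$ determines a triangle $\tau$, and a pair $(\sigma,\sigma')$ for every early instance. At this face, store pointers to the pairs for the $O(\log\log n)$ early instances used by $\tau$. This takes $O(n^2/Q^2)$ space in total. One point location now finds all the required pairs in $O(\log n)$ time. Pointers between arrangements are used in a related way in [7].

### 6.4 The query

To process an early instance, search only the conflicting edges of $\sigma$, the list $L(\sigma,\sigma')$, and the four unbounded edges. Among these, find the edges crossing $s$ and the nearest crossing on each side. This takes $O(Q_j+\log b+\kappa)$ time.

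Then try the linking procedure of Section 3.2. If it leads from an edge before $s$ to an edge after $s$, it has followed consecutive faces along $q^*$, so it has found the true crossing sequence. Otherwise, fall back on the structure of Section 5, at cost $O(Q_j+\log n+\kappa)$.

Suppose that $\kappa+2\le K$ and that the instance is not the exception of Lemma 7. The crossing sequence consists of at most $K$ consecutive crossings of $q^*$. In case (a), it includes the first or last crossing of $q^*$. In cases (b) and (c), it surrounds a landmark. In every case all its full edges lie in $L(\sigma,\sigma')$. Its other bounded edges conflict with $\sigma$. So the first attempt succeeds.

Hence, with one exception, we fall back only when $\kappa>K-2$, and then the extra $O(\log n)$ is $O(\kappa)$. By (1), the total query time is
$$O\Big(\log n+k+\sum_j\big(Q/j^2+\log a_j+\log\log n\big)\Big)=O(Q+k).$$
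This completes the proof of Theorem 2. ∎

## 7. The word RAM

On the word RAM we walk through the dual subdivision, spending constant time per face. Call a rational number *short* if its numerator and denominator are bounded by $U^{O(1)}$. Arithmetic on short numbers takes constant time, and distinct short numbers differ by at least $U^{-O(1)}$.

The next lemma adapts the slab recursion of Chan and Pătraşcu [6], using lookup tables for the branching step.

**Lemma 8.** *Fix $\delta>0$. Given interior-disjoint convex polygons with short coordinates and $m$ vertices in total, we can build, in $O(mU^\delta)$ time and space, a structure that locates a short point interior to one of the polygons in $O(1)$ time.*

*Proof.* Scale into the unit square and put $B=\lceil U^{\delta/3}\rceil$.

First consider disjoint segments spanning a closed vertical slab. We want the highest segment below the query point. After comparing with the lowest and highest segments, we may assume that the point lies between them. Let $w_0,w_1$ be the gaps between these two segments on the left and right walls.

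Let $x\in[0,1]$ run across the slab, and measure $y$ from the lowest segment. The map
$$(x,y)\mapsto\frac{(xw_1,\ y)}{(1-x)w_0+xw_1}$$
sends the region between the extreme segments to the unit square. It sends a segment with end heights $y_0,y_1$ to the segment with end heights $y_0/w_0,\ y_1/w_1$.

Scan the transformed segments upward and divide them into groups. Call the lowest segment of a group its *leader*. Start a new group whenever a segment is at least $1/B$ above the current leader on both walls.

The leaders have slopes in $[-1,1]$ and are vertically at least $1/B$ apart. So each cell of a $B\times B$ grid meets $O(1)$ leaders. A table of size $O(B^2)$ therefore finds the highest leader below the query in constant time. Recurse in that leader's group, using the original coordinates.

In each group, one of the two gaps has shrunk by a factor of at least $B$, and the other has not grown. While a group has at least two segments, $w_0w_1\ge U^{-O(1)}$. So the recursion has depth $O(\log_BU)=O(1)$. Groups at the same depth are disjoint, so the space is $O(B^2)$ per segment.

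For the general problem, consider the lower edges of the polygons. Their relative interiors are disjoint. Build a complete $B$-ary tree of equal subdivisions of $[0,1]$, of sufficiently large constant depth. Store each lower edge at the $O(B)$ maximal closed intervals contained in its open $x$-range. Build a slab structure for each interval that stores an edge, and omit subtrees that store none. The space is $O(mB^3)$.

Shift the query by $U^{-O(1)}$ so that it stays in its polygon and its abscissa differs from those of all vertices. Every lower edge spanning this abscissa is then stored on one root-to-leaf path. The highest of these edges below the query identifies the polygon. Sorting adds a logarithmic factor to the construction time, which is absorbed by decreasing $\delta$. ∎

**Proof of Theorem 3(a).** Use System A with $a_j=n^{j/h}$ for a large constant $h$. The dual subdivisions have total size $O(n^{1+1/h})$, and can be built with a logarithmic overhead [11]. A query uses $O(1)$ instances. All relevant coordinates are short.

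Apply Lemma 8 to the triangulation, and to each subdivision truncated at $|\alpha|\le U^{O(1)}$. This finds $\tau$ in constant time. It also finds the first face met by $s$, by locating a point of $s$ at distance $U^{-O(1)}$ from its start.

For a face $F$ and an edge $g$ of $F$, let $W(F,g)$ be the set of points $q$ to the left of $d$ such that $q^*$ leaves $F$ through $g$. This condition prescribes the side of $q^*$ on which each endpoint of $g$ lies. Each such requirement is linear in $q$, so $W(F,g)$ is convex with $O(1)$ sides. For fixed $F$, these regions are disjoint.

Clip the regions to a bounding box of $P$, and apply Lemma 8 once for each face. Locating $q$ in the structure of the current face gives the exit edge, and hence the next face, in constant time. We stop at the end of $s$.

The query takes $O(k)$ time. The space and preprocessing time are $O(n^{1+1/h}U^\delta)$. Since $n\le U^2$, this is $O(nU^\varepsilon)$ for suitable $h$ and $\delta$. ∎

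**Proof of Theorem 3(b).** We apply the same walk to the visibility complex [19], which we describe directly. A shear with a short coefficient makes the abscissas of distinct grid points distinct. Triangulate the domain.

Consider the nonvertical chords that avoid all vertices, directed rightward. Classify them by the sequence of triangulation edges they meet, including the boundary edges at their ends. A line realizes a given sequence exactly when each edge has its left endpoint above the line and its right endpoint below, where left and right refer to the direction of crossing. So the dual of each class is convex. These are our faces.

For each vertex $v$, divide $v^*$ into *arcs* at the slopes of the visibility-graph edges at $v$. There are $O(M)$ arcs. Along an arc, the maximal segment through $v$ in the domain meets no other vertex, so the classes of nearby chords do not change. There are at most three such classes. Every face is bounded by arcs, so the faces have total complexity $O(M)$.

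For each face, build the exit structure of part (a), with $q^*$ directed by increasing $\alpha$. A constant-time membership test on the returned region detects the case that $q^*$ never leaves the face.

To answer a query, rotate the chord through $q$ from slope $-\infty$ to $+\infty$. Its initial class is determined by the trapezoid containing $q$ in the vertical decomposition of the domain, which we find by Lemma 8. Each exit arc belongs to a vertex $v$ visible from $q$. The next class is determined by the arc and by the side of $v$ on which $q$ lies.

Each visible vertex is met once, and the two ends of the chord trace the boundary of $\mathrm{Vis}(q)$. The time is $O(k)$ and the space is $O(MU^\varepsilon)$. ∎
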